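\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\cEnd}{{\mathcal E}nd}

\begin{document}
\baselineskip=15pt

\title[Optimal bounds for fundamental group schemes]{Optimal bounds in the
Lefschetz theorem for fundamental group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective variety over an algebraically closed field of
characteristic $p>0$, let $L$ be a very ample line bundle, and let $a\geq 0$
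be an integer such that some Frobenius pull back of $T_X\otimes L^a$ is
globally generated. We prove that the inclusion of an arbitrary divisor
$D\in\vert L^d\vert$ induces an isomorphism of Nori fundamental group schemes,
and of $S$--fundamental group schemes, if $d>a$ and $\dim X\geq 3$. It induces
a surjection if $d>a/p$ and $\dim X\geq 2$. Examples show that both bounds are
optimal for every $p$, every $a\geq 1$ and every dimension. For odd $p$ it is
enough that $T_X\otimes L^a$ be nef and that $L$ be ample with two independent
sections.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically
closed field $k$ of characteristic $p>0$. Let $L$ be an ample line bundle,
$D\in\vert L^d\vert$ a divisor with $d\geq 1$, and $x_0$ a closed point of $D$.
By Grothendieck's theory \cite{Gr}, the \'etale fundamental group of $D$ maps
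onto that of $X$ when $n\geq 2$, and isomorphically when $n\geq 3$. No
condition on $d$ is needed.

There are two finer invariants. Nori's fundamental group scheme $\pi(X,x_0)$
classifies pointed torsors under finite group schemes \cite{No}. It is the
largest profinite quotient of the $S$--fundamental group scheme
$\pi^S(X,x_0)$, the Tannaka dual of the category of numerically flat vector
bundles, that is, of nef bundles with nef dual \cite{La2}. Both are also
defined for $D$, even if $D$ is not reduced (Lemma \ref{tann}). Thus we have
homomorphisms
$$
\rho\,:\,\pi(D,x_0)\,\longrightarrow\,\pi(X,x_0)\, ,\qquad
\rho^S\,:\,\pi^S(D,x_0)\,\longrightarrow\,\pi^S(X,x_0)\, .
$$
Surjective will always mean faithfully flat.

Biswas and Holla \cite{BH} found that $\rho$ need not be surjective. For smooth
$D$ they proved that it is surjective if $n\geq 2$ and
$d>L_{\max}(\Omega_X)/\deg L$, and an isomorphism if $n\geq 3$ and $d$ exceeds
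a second constant. Here $L_{\max}\geq\mu_{\max}$ is the limit of the normalized
maximal slopes of the Frobenius pull backs. Langer \cite[Section 10]{La2}
treated $\rho^S$ and obtained simpler bounds, again for smooth $D$.
Surjectivity holds for $d>\mu_{\max}(\Omega_X)/\deg L$. If $n\geq 3$ and
$T_X\otimes L^a$ is globally generated, where $a\geq 0$, then $\rho^S$ and
$\rho$ are isomorphisms for
\begin{equation}\label{langer}
d\,>\,\max\{pa\, ,\ (n+1)a-\kappa\}\, ,\qquad \kappa\,:=\,\deg K_X/\deg L\, .
\end{equation}
He also showed that no bound is needed if $p\geq 3$ and $X$ lifts modulo
$p^2$. Li and Tian \cite{LT} recently extended these results, under the same
hypotheses, to perfect fields and to other Tannakian group schemes. For torsors
under commutative group schemes, Cotner and Zavyalov \cite{CZ} proved Lefschetz
theorems that allow singularities.

We determine the optimal bounds in terms of $a$, and we remove all assumptions
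on the singularities of $D$.

\begin{theorem}\label{thm0}
Let $L$ be very ample, and let $a\geq 0$ be an integer such that
$T_X\otimes L^a$, or one of its Frobenius pull backs, is globally generated.
Let $D\in\vert L^d\vert$ be any divisor.
\begin{enumerate}
\item If $n\geq 2$ and $d>a/p$, then $\rho$ and $\rho^S$ are surjective.
\item If $n\geq 3$ and $d>a$, then $\rho$ and $\rho^S$ are isomorphisms.
\item Both bounds are optimal. For every $k$, every $n\geq 2$ and every
$a\geq 1$, there is a pair $(X,L)$ as above such that $\rho$ is not surjective
for any smooth $D$ with $d\leq a/p$, and $\rho$ is not a closed immersion for
some smooth $D$ with $d=a$.
\end{enumerate}
\end{theorem}

In particular, if $X\subset\PP^N$ has degree $\delta$ and $n\geq 3$, then every
hypersurface section of degree at least $\delta-1$ has the same fundamental
group schemes as $X$, whatever the characteristic (Corollary \ref{degree}).

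In most cases the same bounds hold under weaker hypotheses.

\begin{theorem}\label{thm00}
Let $L$ be ample, and let $a\geq 0$ be an integer such that $T_X\otimes L^a$ is
nef. Let $D\in\vert L^d\vert$ be any divisor. If $n\geq 2$ and $d>a/p$, then
$\rho$ and $\rho^S$ are surjective. If $n\geq 3$, they are isomorphisms in each
of the following cases:
\begin{enumerate}
\item $d>a$, $p$ is odd and $h^0(L)\geq 2$;
\item $d>a+1$, $p=2$ and $h^0(L)\geq 2$;
\item $d>a$ and $p\geq n+2$;
\item $d>\frac{1}{p}\max\{pa,\,(n+1)a-\kappa\}$.
\end{enumerate}
\end{theorem}

The last bound is that of Eqn. \eqref{langer} divided by $p$. The cases that
remain open are described in Remark \ref{open}.

The strategy of extending a Frobenius pull back from $D$ to $X$, and then
descending it by means of the Cartier connection, comes from \cite{BH} and
\cite{La2}. We add two things to it. First, we pull back by the Frobenius
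morphism of $X$ and not by that of $D$. The connection is then given on the
thickened divisor $pD$. This gains a factor $p$ and makes the singularities of
$D$ irrelevant. Second, we prove a vanishing theorem for the group that
obstructs the extension of the connection. It uses the fact that the rank of
$T_X$ equals the dimension of $X$.

Section \ref{sec.ex} contains the examples. Surjectivity is proved in Theorem
\ref{thm1}. The vanishing results are in Section \ref{sec.van}, and the
isomorphism is proved in Theorem \ref{thm2}.

Throughout, $q$ and $q'$ denote powers of $p$. For $q=p^m$, the pull back of a
sheaf $E$ by the $m$--th power of the absolute Frobenius morphism is written
$E^{(q)}$. The bundle $\PP(E)$ parametrizes quotients of rank one.

\section{A family of examples}\label{sec.ex}

We use the construction of Raynaud \cite{Ray}, iterated as in Mukai
\cite{Muk}. The initial curve and the numerical parameters will be chosen so as
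to control the tangent bundle and to make the polarization very ample.

\begin{definition}
Let $q>1$. A \emph{Tango structure of level $q$} on a smooth projective variety
$X$ consists of an open cover $\{U_i\}$ and functions $t_i\in\cO(U_i)$ such
that $dt_i$ vanishes nowhere and
$$
t_i\,=\,a_{ij}^q\,t_j+b_{ij}^q\, ,\qquad a_{ij},b_{ij}\in\cO(U_i\cap U_j)\, .
$$
\end{definition}

Given such a structure, $1$ and $t_i^{1/q}$ span a rank two bundle
$E\subset\cO_X^{1/q}$. The line bundle $\Delta:=E/\cO_X$ has local generators
$\delta_i$, the classes of $t_i^{1/q}$, with $\delta_i=a_{ij}\delta_j$. The
rule $\delta_i^q\mapsto dt_i$ defines a line subbundle
$\omega:\Delta^q\hookrightarrow\Omega_X$. Dually, there is an exact sequence of
vector bundles
\begin{equation}\label{fol}
0\,\longrightarrow\,\cF\,\longrightarrow\,T_X\,\longrightarrow\,\Delta^{-q}
\,\longrightarrow\,0\, .
\end{equation}

\begin{proposition}\label{tango}
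For any $n\geq 1$, $q>1$ and $\ell\geq 1$, there is a smooth projective variety
$X$ of dimension $n$, with a very ample line bundle $H$ and a Tango structure
of level $q$, such that
\begin{enumerate}
\item[(a)] $\Delta\cong H^\ell$;
\item[(b)] $E\otimes H$ is globally generated;
\item[(c)] $\cF\otimes H$ is a successive extension of nef line bundles.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$, for all $q$ and $\ell$ at once.

\emph{Curves.} Let $C$ be an ordinary elliptic curve and $N$ a line bundle on
$C$ of order exactly $q$, with cocycle $a_{ij}$. There are units $t_i$ with
$t_i=a_{ij}^qt_j$. The forms $dt_i/t_i$ glue to a global form. It is nonzero,
for otherwise the $t_i$ would be $p$--th powers and $N^{q/p}$ would be trivial.
So it vanishes nowhere.

On $\Sigma=C\times C$ let $t_i,t_i'$ and $N_1,N_2$ be the pull backs from the
two factors. Then $1,t_i^{1/q},t_i'^{\,1/q}$ span a bundle
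$\cV\cong\cO\oplus N_1\oplus N_2$ in $\cO_\Sigma^{1/q}$. Let $H$ be the cube of
an ample line bundle on $\Sigma$, and put
$M=H^\ell\otimes N_1^{-1}\otimes N_2^{-1}$. Both $\cV\otimes H$ and
$\cV\otimes M$ are sums of very ample line bundles. Hence $\cV\otimes M$ has a
nowhere vanishing section $\sigma$, with local coefficients $(f_0,f_1,f_2)$.
Let $X\subset\Sigma$ be the zero scheme of
$$
\sigma^q\,=\,f_0^q+f_1^qt_i+f_2^qt_i'\,\in\,H^0(\Sigma,\,M^q)\, .
$$
The functions $f_1,f_2$ have no common zero on $X$, and the differential of
this equation is $f_1^qdt_i+f_2^qdt_i'$. So $X$ is a smooth curve, and it is
connected because it is ample. The functions $t_i$ on $\{f_2\neq 0\}$ and
$t_i'$ on $\{f_1\neq 0\}$ form a Tango structure of level $q$ on $X$, with
$E=(\cV/M^{-1})\vert_X$. This gives (a) and (b), while $\cF=0$.

\emph{The cyclic cover.} Suppose that we want an example of dimension $n+1$
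with parameters $q',\ell'$. Put $r=q'\ell'+1$. Choose $q\geq r(r-1)$ of the
form $q=er+1$. Let $(X,H,\{t_i\})$ be an example of dimension $n$ with
parameters $q$ and $\ell=r(r-1)$. Refining the cover and multiplying the $t_i$
by $q$--th powers of units, we may assume that $\delta_i=\epsilon_i^\ell$,
where $\epsilon_i=h_{ij}\epsilon_j$ are local generators of $H$.

On $P=\PP(E)$, the section $1$ of $\cO_P(1)$ vanishes along a section $\Phi_0$
of $P\to X$. Let $x_i$ be the ratio of the sections $t_i^{1/q}$ and $1$ of
$\cO_P(1)$. Then $x_i=a_{ij}x_j+b_{ij}$, and therefore
$x_i^q-t_i=a_{ij}^q(x_j^q-t_j)$. Over $U_i$ the divisor of $x_i^q-t_i$ is
$\Gamma_0-q\Phi_0$, where $\Gamma_0$ is smooth and disjoint from $\Phi_0$. Let
$X'$ be the normal cyclic cover of $P$ defined by
\begin{equation}\label{cover}
y_i^r\,=\,x_i^q-t_i\, ,\qquad y_i\,=\,h_{ij}^{q(r-1)}y_j\, .
\end{equation}
Put $z_i=x_i^e/y_i$. Near $\Phi_0$, the function $z_i^r$ is an equation of
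$\Phi_0$. So the cover is tamely and totally ramified along $\Gamma_0$ and
$\Phi_0$, it is \'etale elsewhere, and $X'$ is smooth and connected. Let
$\Gamma$ and $\Phi$ be the reduced inverse images of $\Gamma_0$ and $\Phi_0$.
If $(t_i,u_2,\ldots,u_n)$ are \'etale coordinates on $X$, then
$(y_i,x_i,u_2,\ldots,u_n)$ are \'etale coordinates on $X'\setminus\Phi$, and
$(t_i,z_i,u_2,\ldots,u_n)$ are \'etale coordinates near $\Phi$.

We omit pull backs from $X$ and $P$ in the notation. We have
$\cO(r\Phi)=\cO_P(1)$, and the divisor of $y_i$ over $U_i$ is $\Gamma-q\Phi$.
Thus Eqn. \eqref{cover} gives
$$
H'\,:=\,H^q(q\Phi)\,\cong\,H^{qr}(\Gamma)\, .
$$

\emph{The bundle $H'$ is very ample.} By (b), $\cO_P(e)\otimes H^q$ is very
ample on $P$. Let $s_\Phi,s_\Gamma$ be the equations of $\Phi,\Gamma$, and
consider the following two spaces of sections of $H'$:
$$
s_\Phi\cdot H^0(P,\,\cO_P(e)\otimes H^q)\, ,\qquad
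s_\Gamma\cdot H^0(X,\,H^{qr})\, .
$$
Their base loci are $\Phi$ and $\Gamma$. So together they have no base point,
and they separate $\Phi$ from its complement. On $X'\setminus\Phi$ the first
space defines the map to $P$, and the second supplies the function $y_i$ that
generates the cover. The second space embeds $\Phi\cong X$, and the first
separates the normal directions to $\Phi$.

\emph{The new Tango structure.} Take the functions $t_i$ outside $\Gamma$ and
$y_i$ outside $\Phi$. Their differentials vanish nowhere, and Eqn.
\eqref{cover} gives
\begin{equation}\label{root}
t_i^{1/q'}\,=\,x_i^{q/q'}-y_i^{\ell'}\,y_i^{1/q'}\, ,\qquad
y_i^{1/q'}\,=\,h_{ij}^{q\ell'}\,y_j^{1/q'}\, .
\end{equation}
So they form a Tango structure of level $q'$. Denote its bundles by $E'$,
$\Delta'$ and $\cF'$. By Eqn. \eqref{root}, the sections $1$ and $t_i^{1/q'}$
define a homomorphism $E^{(q/q')}\to E'$ that is an isomorphism outside
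$\Gamma$, and
$$
\Delta'\,\cong\,\Delta^{q/q'}(\ell'\Gamma)\,\cong\,H'^{\,\ell'}\, .
$$
This is (a).

As $E^{(q/q')}\otimes H^{qr}$ is globally generated, the global sections of
$E'\otimes H'$ generate it outside $\Gamma$. By Eqn. \eqref{root}, the rational
section $y_i^{1/q'}$ of $E'$ has a pole of order $rq/q'-q\ell'=q/q'$ along
$\Phi$. Hence $1$ and $y_i^{1/q'}$ define a homomorphism
$\cO\oplus H^{q\ell'}\to E'(q\Phi)$ that is an isomorphism outside $\Phi$.
Tensoring with $H^q$, we see that $E'\otimes H'$ is also generated outside
$\Phi$. This is (b).

The coordinates above show that the differential of $X'\to X$ maps $\cF'$ onto
$\cF$. Its kernel is the line bundle generated by $\partial/\partial x_i$
outside $\Phi$ and by $\partial/\partial z_i$ near $\Phi$. Since
$\partial x_i/\partial z_i$ has a pole of order $r+1$ along $\Phi$, this line
bundle is $\Delta^{-1}((r+1)\Phi)$. The divisor $\Phi$ is nef, because $E$ is
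an extension of nef line bundles. Now (c) for $X'$ follows from (c) for $X$ and
the inequality $q\geq\ell$.
\end{proof}

\begin{proposition}\label{sharp}
Let $n\geq 2$ and $a\geq 1$. Take $(X,H)$ as in Proposition \ref{tango} with
$q=p$ and $\ell=ap$, and put $L=H^{p^2}$.
\begin{enumerate}
\item Some Frobenius pull back of $T_X\otimes L^a$ is globally generated.
\item If $1\leq d\leq a/p$ and $D\in\vert L^d\vert$ is smooth, then $\rho$ is
not surjective.
\item There is a smooth $D\in\vert L^a\vert$ for which $\rho$ is not an
isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L^a=\Delta^p$. By Eqn. \eqref{fol} and (c), the bundle
$T_X\otimes L^a$ has the quotient $\cO_X$, and the kernel is a successive
extension of ample line bundles. High powers of these line bundles are globally
generated and have no higher cohomology. This proves (1).

For a smooth connected projective variety $Y$, the homomorphisms
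$\pi(Y,y)\to\alpha_p$ correspond to $\alpha_p$--torsors. They therefore
correspond, functorially in $Y$, to global $1$--forms that are locally exact
\cite[III, Proposition 4.14]{Mi}. Such forms are the closed forms killed by the
Cartier operator $\mathsf C$.

If $d\leq a/p$, then $\Delta(-D)$ is a nonnegative power of $H$. So $\Delta$
has a nonzero section $s$ vanishing on $D$. The form $\omega(s^p)$ is nonzero
and locally exact, and it restricts to zero on $D$. This proves (2).

For (3), let $\Lambda\subset H^0(X,\Delta^p)$ be the subspace of all $s$ such
that $\omega(s)=\mathsf C(\theta)$ for some closed global $1$--form $\theta$.
Take $g\in H^0(H^{\ell-p+1})$ and $e_1,\ldots,e_{p-1}\in H^0(E\otimes H)$.
Locally $e_j=v_j+w_jt_i^{1/p}$, and the $w_j$ represent the images
$\overline e_j\in H^0(\Delta\otimes H)$. The global form
$$
\theta\,=\,\omega\big((ge_1\cdots e_{p-1})^p\big)\,=\,
g^p\prod_{j=1}^{p-1}(v_j^p+w_j^pt_i)\,dt_i
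$$
is closed, and $\mathsf C(\theta)=gw_1\cdots w_{p-1}\,dt_i$. So $\Lambda$
contains all the products $g\overline e_1\cdots\overline e_{p-1}$. The sections
$\overline e_j$ range over a system without base points, and $H^{\ell-p+1}$ is
very ample. Hence $\Lambda$ embeds $X$, and a general $s\in\Lambda$ defines a
smooth divisor $D$.

Let $\theta$ be closed with $\mathsf C(\theta)=\omega(s)$. Its restriction to
$D$ is killed by $\mathsf C$, so it is locally exact. If $\rho$ were an
isomorphism, some locally exact form $\theta'$ on $X$ would have the same
restriction. Then $\eta=\theta-\theta'$ is closed, and it is nonzero because
$\mathsf C(\eta)=\omega(s)$. It maps to zero in $H^0(D,\Omega_D)$, and the
conormal bundle of $D$ has no sections. So $\eta\in H^0(X,\Omega_X(-D))$. By
(c) we have $H^0(X,\cF^*(-D))=0$. Therefore $\eta$ is a nonzero constant
multiple of $\omega(s)$.

Write $s=s_i\delta_i^p$. As $\omega(s)=s_i\,dt_i$ is closed, we get
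$ds_i\wedge dt_i=0$. Thus the line subbundles $\cO_D(-D)$ and
$\Delta^p\vert_D\cong\cO_D(D)$ of $\Omega_X\vert_D$ coincide. This contradicts
the ampleness of $D$, and (3) follows.
\end{proof}

\section{Fundamental group schemes and ample divisors}\label{sec.surj}

In this section $X$ is a smooth projective variety of dimension $n\geq 2$, and
$D$ is any ample effective divisor on it.

Quotients, extensions, pull backs and tensor products of nef bundles are nef
(see \cite{Ba}). The tensor product of a nef bundle and an ample line bundle is
ample. We also use the following results. In the first two, slopes are taken
with respect to an ample class $h$. A sheaf is \emph{strongly semistable} if
all its Frobenius pull backs are semistable.

\begin{enumerate}
\item[(A)] \cite[Theorems 2.7 and 3.2]{La1} Every torsionfree sheaf on $X$ has
a Frobenius pull back whose Harder--Narasimhan quotients are strongly
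semistable. A strongly semistable torsionfree sheaf of rank $r$ satisfies
$(2rc_2-(r-1)c_1^2)\cdot h^{n-2}\geq 0$. This inequality also holds if $h$ is
only nef and big.

\item[(B)] \cite[Theorem 4.1 and Proposition 5.1]{La2} A strongly semistable
reflexive sheaf on $X$ with $\ch_1\cdot h^{n-1}=\ch_2\cdot h^{n-2}=0$ is a
numerically flat vector bundle. Conversely, numerically flat bundles on $X$ are
strongly semistable, with numerically trivial Chern classes.

\item[(C)] \cite[Corollary 3.7]{FL} The numerically flat bundles of given rank
on a projective $k$--scheme form a bounded family.

\item[(D)] \cite[Theorem 5.1]{Ka} The functor that sends a quasicoherent sheaf
$E$ on $X$ to $E^{(p)}$, with its Cartier connection, is an equivalence onto
the category of quasicoherent sheaves with an integrable connection of
$p$--curvature zero.
\end{enumerate}

Pulling back to a smooth alteration, we see from (B) that numerically flat
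bundles on any projective variety have numerically trivial Chern classes.

\begin{lemma}\label{nef}
Let $Y$ be a projective variety of dimension $m\geq 1$ with an ample class $h$.
If a nef bundle on $Y$ admits a nonzero homomorphism to a line bundle $N$, then
$c_1(N)\cdot h^{m-1}\geq 0$.
\end{lemma}

\begin{proof}
Pull back to the normalization of a general complete intersection curve. The
image of the homomorphism there is a line bundle of nonnegative degree
contained in $N$.
\end{proof}

The next lemma rests on Ramanujam's connectedness argument \cite{Ram}.

\begin{lemma}\label{tann}
The numerically flat bundles on $D$, with the fiber functor at $x_0$, form a
neutral Tannakian category over $k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a section of a numerically flat bundle $E$ on $D$ that vanishes
at some point. We claim that $\sigma=0$. On a smooth curve, a numerically flat
bundle has no line subbundle of positive degree. As $D$ is connected, it
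follows that $\sigma$ vanishes on $D_{\rm red}$. Let $D_1$ be maximal among the
divisors between $D_{\rm red}$ and $D$ on which $\sigma$ vanishes. Suppose that
$D_2=D-D_1$ is nonzero. For each component $\Gamma$ of $D_2$, the restriction
of $\sigma$ to $D_1+\Gamma$ is a nonzero section of $E(-D_1)\vert_\Gamma$.
Write $\langle\alpha,\beta\rangle=\alpha\cdot\beta\cdot D^{n-2}$. Lemma
\ref{nef} gives $\langle D_1,D_2\rangle\leq 0$. Since
$\langle D_i,D\rangle>0$, we obtain
$\langle D_i,D_i\rangle>\vert\langle D_1,D_2\rangle\vert$ for $i=1,2$. This
contradicts the Hodge index theorem, and the claim follows.

In particular $H^0(D,\cO_D)=k$. Apply the claim to the exterior powers of a
homomorphism between numerically flat bundles. Each of them is zero or vanishes
nowhere, so the kernel, image and cokernel are locally free. The image and its
dual are quotients of nef bundles, so the image is numerically flat. The kernel
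and cokernel then have degree zero on every curve, so they are numerically flat
too. The remaining axioms are clear.
\end{proof}

This defines $\pi^S(D,x_0)$. Bundles associated with a finite torsor are
numerically flat. So the largest profinite quotient of $\pi^S(D,x_0)$
classifies pointed finite torsors, and it is Nori's group scheme $\pi(D,x_0)$.
Hence if $\rho^S$ is surjective, or an isomorphism, then so is $\rho$.

Let $E$ be a vector bundle on $D$. We regard it as a sheaf on $X$, and we write
$E^{[q]}$ for its pull back by the $q$--th power Frobenius morphism \emph{of
$X$}. This is a vector bundle on the scheme $qD$, and it is numerically flat if
$E$ is. The functor $E\mapsto E^{[q]}$ is exact and faithful, and
$(V\vert_D)^{[q]}=V^{(q)}\vert_{qD}$ for any bundle $V$ on $X$.

In the following lemma we use an elementary transformation, as in
\cite[Section 3]{La2}.

\begin{lemma}\label{sub}
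Let $V$ be a numerically flat bundle on $X$, and let $E\subset V\vert_D$ be a
numerically flat subbundle. For some $q$ there is a numerically flat subbundle
$V'\subset V^{(q)}$ with $V'\vert_{qD}=E^{[q]}$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $V$, and $s$ that of $Q=(V\vert_D)/E$. We may assume
that $0<s<r$. Use $D$ as the polarization, and put $\delta=D^n$. The kernel $K$
of $V\to Q$ is locally free. As $Q$ has degree zero on all curves in $D$, the
Riemann--Roch theorem gives
$$
\ch_1(K)\cdot D^{n-1}\,=\,-s\delta\, ,\qquad
\ch_2(K)\cdot D^{n-2}\,=\,s\delta/2\, .
$$
Choose $q$ such that the Harder--Narasimhan quotients $G_1,G_2,\ldots$ of
$K^{(q)}$ are strongly semistable. Let $r_i$ be the rank of $G_i$, and let
$-qu_i\delta$ be its slope. The inclusions
$V^{(q)}(-qD)\subset K^{(q)}\subset V^{(q)}$ show that $0\leq u_i\leq 1$. Also
$\sum r_iu_i=s$. By (A) and the Hodge index theorem,
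\begin{equation}\label{bog}
\ch_2(G_i)\cdot D^{n-2}\,\leq\,\frac{c_1(G_i)^2\cdot D^{n-2}}{2r_i}\,\leq\,
\frac{q^2\delta}{2}\,r_iu_i^2\, .
\end{equation}
Summing over $i$, we find $\sum r_iu_i\leq\sum r_iu_i^2$. Therefore each $u_i$
is $0$ or $1$, and equality holds in Eqn. \eqref{bog}.

So $V'=G_1$ has rank $r-s$, slope zero and $\ch_2(V')\cdot D^{n-2}=0$. It is
saturated in $K^{(q)}$, hence reflexive. By (B) it is numerically flat, and so
it is a subbundle of $V^{(q)}$. It maps to zero in $Q^{[q]}$. Comparing ranks,
we get $V'\vert_{qD}=E^{[q]}$.
\end{proof}

\begin{theorem}\label{thm1}
Let $n\geq 2$, and let $D$ be an ample effective divisor on $X$ such that
$$
p\cdot\deg D\,>\,\mu_{\max}(\Omega_X)
$$
for some polarization. Then $\rho^S$ and $\rho$ are surjective.
\end{theorem}

\begin{proof}
Numerically flat bundles $W$ on $X$ are semistable of degree zero. So the
hypothesis gives
\begin{equation}\label{h0}
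H^0(X,\,W\otimes\Omega_X(-pD))\,=\,0\, .
\end{equation}
We first show that one can take $q=1$ in Lemma \ref{sub}. It suffices to pass
from $q=p$ to $q=1$, since this step can then be applied to $V^{(q/p)}$,
$E^{[q/p]}$ and the divisor $(q/p)D$, and repeated.

So let $V'\subset V^{(p)}$ be numerically flat with $V'\vert_{pD}=E^{[p]}$. Its
second fundamental form for the Cartier connection is an $\cO_X$--linear map
$$
V'\,\longrightarrow\,(V^{(p)}/V')\otimes\Omega_X\, .
$$
With $Q=(V\vert_D)/E$, we have $(V^{(p)}/V')\vert_{pD}=Q^{[p]}$. The projection
$V^{(p)}\to Q^{[p]}$ is horizontal and kills $V'$. Hence the second fundamental
form vanishes on $pD$, and by Eqn. \eqref{h0} it is zero. By (D), $V'$ is the
pull back of a subsheaf $V''\subset V$. As the Frobenius morphism is finite and
faithfully flat, $V''$ is a numerically flat subbundle, and $V''\vert_D=E$.

Thus every subobject of $V\vert_D$ is the restriction of a subobject of $V$.
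Apply this to the graph of a homomorphism $V_1\vert_D\to V_2\vert_D$. We get a
subobject of $V_1\oplus V_2$ whose projection to $V_1$ is an isomorphism at
$x_0$, hence everywhere. So restriction to $D$ is full. It is faithful because
the fiber functor is. By \cite[Proposition 2.21]{DM}, these properties mean
that $\rho^S$ is surjective.
\end{proof}

Under this slope condition, full faithfulness also follows from the vanishing
theorem for $H^1$ in \cite[Section 9]{La2}. What is new is the extension of
subobjects.

\section{Vanishing results for twisted forms}\label{sec.van}

Call a class $\xi\in H^1(Y,E)$ \emph{nilpotent} if its Frobenius pull back
$\xi^{(q)}\in H^1(Y,E^{(q)})$ is zero for some $q$. The use of an affine bundle
in the next proof follows the method of Fulton and Lazarsfeld \cite{FuL}.

\begin{lemma}\label{torsor}
Let $Y$ be a normal projective variety of dimension $n\geq 1$, and let $B$ be
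an ample bundle of rank $r$ on $Y$. Suppose that $\xi\in H^1(Y,B^*)$ is not
nilpotent.
\begin{enumerate}
\item There is a closed subset $Z\subsetneq Y$ such that $\xi\vert_S$ is not
nilpotent for any closed subvariety $S\not\subset Z$ of positive dimension.
\item We have $r\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\to\cO_Y\to G\to B\to 0$ be the extension given by $\xi$. The variety
$U=\PP(G)\setminus\PP(B)$ is the $B^*$--torsor of its splittings. A morphism
$g:Y'\to Y$ lifts to $U$ if and only if $g^*\xi=0$.

The divisor $\PP(B)\subset\PP(G)$ has ample normal bundle. So there is a
birational morphism from $\PP(G)$ to a projective variety that is an
isomorphism near $\PP(B)$ and makes this divisor ample
\cite[III, Theorem 4.2]{Ha}. It restricts to a proper morphism $f:U\to U'$ onto
an affine variety of dimension $n+r$. The set $T\subset U'$ of points with
fibers of positive dimension is complete, hence finite. The set
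$\Sigma=f^{-1}(T)$ is complete, hence finite over $Y$. It contains every
complete subvariety of $U$ of positive dimension. Let $Z$ be its image in $Y$.

Suppose that $Z=Y$. Then the normalization $g:Y'\to Y$ of $Y$ in some finite
normal extension of $k(Y)$ lifts to $U$. The lift is unique, because
$H^0(Y',g^*B^*)=0$. So it factors through the quotient of $Y'$ by
${\rm Aut}(Y'/Y)$. This quotient is purely inseparable over $Y$, and a power of
the Frobenius morphism of $Y$ factors through it. Then $\xi$ is nilpotent,
contrary to assumption. Hence $Z\neq Y$ and $\dim\Sigma<n$.

If $\xi\vert_S$ is nilpotent, then a finite cover of $S$ lifts to $U$. Its
image lies in $\Sigma$, so $S\subset Z$. This proves (1).

For (2) we use \'etale cohomology with coefficients in
$\Lambda={\mathbb Z}/l$, for a prime $l\neq p$. The sheaves $R^jf_*\Lambda$
with $j>0$ are supported on $T$, and $R^{2n}f_*\Lambda=0$ because
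$\dim\Sigma<n$. By the Leray spectral sequence, $H^{2n}(U',f_*\Lambda)$ maps
onto $H^{2n}(U,\Lambda)=H^{2n}(Y,\Lambda)\neq 0$. The cohomological dimension
of an affine variety is at most its dimension \cite[VI, Theorem 7.2]{Mi}.
Therefore $2n\leq n+r$.
\end{proof}

From now on $X$ is a smooth projective variety of dimension $n\geq 2$, and $L$
is an ample line bundle. We put $h=c_1(L)$ and compute degrees with respect to
$h$.

\begin{lemma}\label{mult}
Let $A$ be a nef bundle on $X$, let $u$ be a positive integer, and let $R$ be
an effective divisor with $\deg R<u\deg L$. Then the natural map
$$
H^1(X,\,A^*\otimes L^{-u})\,\longrightarrow\,H^1(X,\,A^*\otimes L^{-u}(R))
$$
is injective.
\end{lemma}

\begin{proof}
Let $\xi\neq 0$ be in the kernel. We may decrease $R$ and assume that it is
minimal with this property; then $R\neq 0$. For each component $\Gamma$ of $R$,
the image of $\xi$ in $H^1(A^*\otimes L^{-u}(R-\Gamma))$ is nonzero, so it
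comes from a nonzero section of $(A^*\otimes L^{-u}(R))\vert_\Gamma$. Lemma
\ref{nef} gives $(R-uh)\cdot\Gamma\cdot h^{n-2}\geq 0$. Summing over the
components and using the Hodge index theorem, we get
$$
(\deg R)^2\,\geq\,(R^2\cdot h^{n-2})\deg L\,\geq\,u\deg R\cdot\deg L\, .
$$
This contradicts the hypothesis.
\end{proof}

The following proposition is the main step. The proof of its first case adapts
Mumford's derivation of Kodaira vanishing from Bogomolov's inequality
\cite{Mum}. The other two cases depend on the rank of $A$.

\begin{proposition}\label{key}
Let $A$ be a nef bundle of rank $n$ on $X$, and let $u$ be a positive integer.
Every class $\xi\in H^1(X,A^*\otimes L^{-u})$ is nilpotent in each of the
following cases:
\begin{enumerate}
\item[(i)] $\deg A<u\deg L$;
\item[(ii)] there is a nonzero homomorphism $A\to L^v$ with $v<u$;
\item[(iii)] $A$ is globally generated, and
$H^0(X,\,{\rm Sym}^j(A^*)\otimes L^w)\neq 0$ for some $j\geq 1$ and $w<ju$.
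\end{enumerate}
\end{proposition}

\begin{proof}
Each hypothesis is preserved if we replace $A$ by $A^{(q)}$ and multiply
$u,v,w$ by $q$. We are therefore free to pass to Frobenius pull backs.

\emph{Case (i).} By Lemma \ref{torsor}(1) we may restrict to a general smooth
surface cut out by multiples of $L$. So assume that $X$ is a surface; the rank
of $A$ will play no role. Put $M=L^u$ and $m=c_1(M)$. The class $\xi$ gives an
extension
$$
0\,\longrightarrow\,M^{-1}\,\longrightarrow\,G\,\longrightarrow\,A
\,\longrightarrow\,0
$$
with $\deg G<0$. By (A) we may assume that $G$ has a strongly semistable
torsionfree quotient of negative degree, say of rank $s$. On a smooth blow-up
$\widetilde X$ of $X$, its pull back modulo torsion is a locally free quotient
$Q$ of the pull back of $G$. The bundle $Q$ is strongly semistable with respect
to the nef and big class $m$. Write $c_i=c_i(Q)$ and $c_1\cdot m=-tm^2$, so
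that $t>0$.

The map $M^{-1}\to Q$ is nonzero, since $A$ is nef. It defines an effective
divisor $Y$ on $\PP(Q)$ of class $\zeta+m$, where $\zeta=c_1(\cO(1))$. On $Y$
the bundle $\cO(1)$ is a quotient of $A$, so it is nef there. Consequently
$$
0\,\leq\,\zeta^{s-1}\cdot m\cdot Y\,=\,(1-t)m^2\, ,\qquad
0\,\leq\,\zeta^s\cdot Y\,=\,c_1^2-c_2-tm^2\, .
$$
So $t\leq 1$. By (A) and the Hodge index theorem,
$$
tm^2\,\leq\,c_1^2-c_2\,\leq\,\frac{s+1}{2s}\,c_1^2\,\leq\,
\frac{s+1}{2s}\,t^2m^2\, .
$$
This forces $s=1$ and $t=1$. Then $Y\cdot m=0$, so $M^{-1}\to Q$ is an
isomorphism outside the exceptional curves of $\widetilde X\to X$. The
extension therefore splits outside a finite subset of $X$, and hence it splits.

\emph{Case (ii).} Write the image of $A\to L^v$ as $I\otimes L^v(-R)$, where
$R$ is an effective divisor and the ideal $I$ defines a subscheme $Z$ of
codimension at least two. Let $g:Y\to X$ be the normalized blow-up of $I$, with
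$I\cO_Y=\cO_Y(-\Xi)$. We get an exact sequence of vector bundles
$$
0\,\longrightarrow\,B\,\longrightarrow\,g^*A\,\longrightarrow\,N
\,\longrightarrow\,0\, ,\qquad N\,=\,g^*(L^v(-R))(-\Xi)\, .
$$
The line bundle $N$ is nef. Intersecting it with $g^*h^{n-1}$ gives
\begin{equation}\label{degR}
\deg R\,\leq\,v\deg L\,<\,u\deg L\, .
\end{equation}
The bundle $B\otimes N$ is nef as well, because it is a quotient of
$\bigwedge^2g^*A$.

Choose $q$ such that $M=g^*L^{q(u-v)}(-\Xi)$ is ample, and put
$$
A'\,=\,(g^*A\otimes N)^{(q)}\otimes M\,=\,
g^*\big(A\otimes L^u(-R)\big)^{(q)}\otimes\cO_Y(-(q+1)\Xi)\, .
$$
This bundle has the ample subbundle $B'=(B\otimes N)^{(q)}\otimes M$ of rank
$n-1$, and the quotient is the ample line bundle $N'=N^{2q}\otimes M$. By Lemma
\ref{torsor}(2), all classes in $H^1(Y,B'^*)$ are nilpotent. So any class in
$H^1(Y,A'^*)$ has a Frobenius pull back that comes from some
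$H^1(Y,N'^{-q'})$. By the same lemma, it is nilpotent.

Let $\xi_1\in H^1(X,A^*\otimes L^{-u}(R))$ be the image of $\xi$. Then
$g^*\xi_1^{(q)}$ maps to a class in $H^1(Y,A'^*)$ that agrees with
$\xi_1^{(q)}$ over $X\setminus Z$. Hence $\xi_1$ is nilpotent on
$X\setminus Z$. For a vector bundle on $X$, restriction to $X\setminus Z$ is
injective on $H^1$, as $Z$ has codimension at least two. So $\xi_1^{(q')}=0$
for some $q'$. By Eqn. \eqref{degR}, Lemma \ref{mult} applies to $A^{(q')}$,
$q'u$ and $q'R$. It gives $\xi^{(q')}=0$.

\emph{Case (iii).} After a Frobenius pull back we have $H^1(X,L^{-u})=0$. Take
an exact sequence
$$
0\,\longrightarrow\,K\,\longrightarrow\,\cO_X^{\oplus N}\,\longrightarrow\,A
\,\longrightarrow\,0
$$
with $N>n$. Then $\xi$ is the coboundary of a homomorphism $\phi:K\to L^{-u}$.
Suppose that $\phi\neq 0$.

Let $J$ be the variety of triples $(x,V_1,V_2)$, where $x\in X$, the spaces
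$V_1\subset V_2\subset k^N$ have dimensions $1$ and $2$, and $V_1\subset K_x$.
It is irreducible and projective, of dimension
$$
n+(N-n-1)+(N-2)\,=\,2N-3\, .
$$
Let $\cV_1\subset\cV_2$ be the tautological bundles on $J$. The map $\phi$
gives a nonzero homomorphism $\cV_1\to L^{-u}$. There is an evaluation map
$\cV_2/\cV_1\to A$, and every line in every fiber of $A$ is its image at some
point of $J$. So a nonzero section of ${\rm Sym}^j(A^*)\otimes L^w$, viewed as
a polynomial function on $A$, gives a nonzero homomorphism
$(\cV_2/\cV_1)^j\to L^w$. Together they give a nonzero homomorphism
$$
\psi\,:\,(\det\cV_2)^j\,\longrightarrow\,L^{w-ju}\, ,
$$
and $\psi$ vanishes wherever $V_2\subset K_x$.

Choose a point of $J$ at which $\psi\neq 0$. The Grassmannian of planes in
$k^N$ has dimension $2N-4$. So this point lies on a complete irreducible curve
$C\subset J$ along which $V_2$ is constant. The bundle $L^{w-ju}$ has a nonzero
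section on $C$, and $w-ju<0$, so $x$ is constant along $C$ as well. Then $V_1$
varies along $C$, which implies that $V_2\subset K_x$. This contradicts the
choice of the point. Hence $\phi=0$ and $\xi=0$.
\end{proof}

It is convenient to allow fractional twists. For $a\in{\mathbb Z}[1/p]$, we say
that $T_X\otimes L^a$ is nef if $T_X^{(q)}\otimes L^{qa}$ is nef for large $q$.
Recall that $\kappa=\deg K_X/\deg L$.

\begin{proposition}\label{vanish}
Let $a\in{\mathbb Z}[1/p]$ be nonnegative with $T_X\otimes L^a$ nef. Let $c>pa$
be an integer, and let $W$ be a numerically flat bundle on $X$. Then
$$
H^0(X,\,W\otimes\Omega_X^2\otimes L^{-c})\,=\,0\,=\,
H^0(X,\,W\otimes\Omega_X^{(p)}\otimes L^{-c})\, .
$$
Moreover, $H^1(X,\,W\otimes\Omega_X\otimes L^{-c})=0$ in each of the following
cases:
\begin{enumerate}
\item[(i)] $c>(n+1)a-\kappa$;
\item[(ii)] $c>2a+b$, where $b$ is an integer with
$H^0(X,\Omega_X\otimes L^b)\neq 0$;
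\item[(iii)] $c\geq 2a+2$, the bundle $L$ is very ample, and
$T_X^{(q)}\otimes L^{qa}$ is globally generated for large $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Frobenius pull back is injective on sections, and $c>pa\geq 2a$. So the first
assertion follows from Lemma \ref{nef}.

Put $G=W\otimes\Omega_X\otimes L^{-c}$. We first show that a nilpotent class in
$H^1(X,G)$ is zero, by the standard argument also used in
\cite[Section 9]{La2}. Let $F$ be the Frobenius morphism of $X$. The exterior
derivative embeds $F_*\cO_X/\cO_X$ in $F_*\Omega_X$. Hence the kernel of
$H^1(G^{(q)})\to H^1(G^{(pq)})$ is a subquotient of
$H^0(G^{(pq)}\otimes\Omega_X)$. This space is zero by Lemma \ref{nef}, because
$pqc>(pq+1)a$.

Next we remove $W$. Let $r$ be its rank. By (C) there is an integer $m>0$ such
that $(W^*)^{(q)}\otimes L^m$ is globally generated for all $q$. For each $q$
we thus have an exact sequence of vector bundles
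\begin{equation}\label{res}
0\,\longrightarrow\,W^{(q)}\otimes L^{-m}\,\longrightarrow\,\cO_X^{\oplus N}
\,\longrightarrow\,Q\,\longrightarrow\,0\, .
\end{equation}
The bundle $Q^*\otimes\det Q$ is an exterior power of $Q$, and $\det Q$ is
numerically equivalent to $L^{rm}$. So $Q^*\otimes L^{rm}$ is nef. Put
$$
A\,=\,T_X^{(q)}\otimes L^{qa}\, ,\qquad u\,=\,q(c-a)-m\, ,
$$
with $q$ so large that $A$ is defined and $u>rm$. Tensoring Eqn. \eqref{res}
with $A^*\otimes L^{-u}$ gives
$$
0\,\longrightarrow\,G^{(q)}\,\longrightarrow\,(A^*\otimes L^{-u})^{\oplus N}
\,\longrightarrow\,Q\otimes A^*\otimes L^{-u}\,\longrightarrow\,0\, .
$$
By Lemma \ref{nef}, the last bundle and its Frobenius pull backs have no
nonzero sections. It is therefore enough to show that, for large $q$, every
class in $H^1(X,A^*\otimes L^{-u})$ is nilpotent.

In case (i) we have $\deg A=q(na-\kappa)\deg L$, so Proposition \ref{key}(i)
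applies for large $q$. In case (ii) there is a nonzero homomorphism
$A\to L^{q(a+b)}$, so Proposition \ref{key}(ii) applies for large $q$.

In case (iii), embed $X$ by $\vert L\vert$. If $X$ is a linear space, then
$A^*\otimes L^{-u}=\Omega_X^{(q)}(m-qc)$, and its $H^1$ vanishes for $qc>m$ by
the Euler sequence. Otherwise some tangent line of $X$ is not contained in $X$.
Consider the morphism from $\PP(\Omega_X)$ to the Grassmannian of lines that
sends a tangent direction to the line it spans. It has a nonempty finite fiber,
so it is generically finite onto its image. The pull back of the Pl\"ucker
bundle is $\cO(1)\otimes L^2$, which is therefore big. By Kodaira's lemma,
$$
H^0(X,\,{\rm Sym}^j(\Omega_X)\otimes L^{2j-1})\,\neq\,0
$$
for some $j\geq 1$. Hence ${\rm Sym}^j(A^*)\otimes L^w$ has a nonzero section
for $w=jq(a+2)-q$. On the other hand, $ju\geq jq(a+2)-jm$. So Proposition
\ref{key}(iii) applies for large $q$.
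\end{proof}

\section{Injectivity of the homomorphisms}\label{sec.inj}

In this section $X$ is a smooth projective variety of dimension $n\geq 3$, and
$D$ is an ample effective divisor. We first extend a high Frobenius pull back
of a numerically flat bundle. For smooth $D$ this step is due to Langer
\cite[Section 10]{La2}, and we adapt his method.

\begin{proposition}\label{extend}
Let $E$ be a numerically flat bundle on $D$. For large $q$ there is a
numerically flat bundle $V$ on $X$ with $V\vert_{qD}\cong E^{[q]}$.
\end{proposition}

\begin{proof}
The scheme $D$ is Cohen--Macaulay of pure dimension at least two. By (C), Serre
duality and Serre vanishing, there is an integer $j_0\geq 1$ such that
\begin{equation}\label{rigid}
H^i(D,\,\cEnd(G\vert_D)(-jD))\,=\,0\qquad (i=0,1,\quad j\geq j_0)
\end{equation}
for all the bundles $G=E^{[q]}$. Again by (C), the restrictions
$E^{[q]}\vert_{j_0D}$ with $q\geq j_0$ occur among the fibers of a vector
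bundle $\cE$ on $j_0D\times S$, where $S$ is of finite type over $k$. For large
$j$, Eqn. \eqref{rigid} holds for all fibers of $\cE$, and for each of the
other $j$ it is an open condition. Replacing $S$ by a finite disjoint union of
affine open subsets, we may assume that $S$ is affine and that Eqn.
\eqref{rigid} holds for every fiber $G$ of $\cE$.

We construct closed subschemes $S=S_{j_0}\supset S_{j_0+1}\supset\cdots$ and
compatible bundles $\cE_j$ on $jD\times S_j$, starting with $\cE_{j_0}=\cE$.
The obstruction to extending $\cE_j$ to $(j+1)D\times S_j$ is a class
$$
o_j\,\in\,H^2(D\times S_j,\,\cEnd(\cE\vert_{D\times S_j})(-jD))\, ,
$$
and it is compatible with base change. The cohomology of this bundle is
computed, after any base change, by a finite complex $K^\bullet$ of vector
bundles on $S_j$. By Eqn. \eqref{rigid} we may take $K^i=0$ for $i<2$. Then
$o_j$ is a section of $K^2$. Let $S_{j+1}$ be its zero scheme, and let
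$\cE_{j+1}$ be an extension over $S_{j+1}$.

A closed point of $S_j$ lies in $S_{j+1}$ exactly when the corresponding fiber
of $\cE_j$ extends to $(j+1)D$. The extension is then unique up to isomorphism,
by Eqn. \eqref{rigid}. So a point of $S$ that corresponds to
$E^{[q]}\vert_{j_0D}$ lies in $S_q$, and the fiber of $\cE_q$ there is
$E^{[q]}$. The chain $S_j$ is eventually constant. Hence, for large $q$, the
bundle $E^{[q]}$ extends to the formal completion of $X$ along $D$. By the
effective Lefschetz theorem \cite[XII, Corollaire 3.4]{Gr}, this formal bundle
comes from a bundle on an open neighborhood of $D$. Extend the latter to a
reflexive sheaf $V$ on $X$.

Use $D$ as the polarization. As $V\vert_D$ is numerically flat and $n\geq 3$,
we have $\ch_1(V)\cdot D^{n-1}=\ch_2(V)\cdot D^{n-2}=0$. Let
$V'\subset V^{(q')}$ be a saturated subsheaf of rank $s$. It is a subbundle at
the generic point of each component $\Gamma$ of $D$. So
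$\det V'\to\bigwedge^sV^{(q')}$ is nonzero on $\Gamma$, and Lemma \ref{nef}
gives $c_1(V')\cdot\Gamma\cdot D^{n-2}\leq 0$. Summing over the components, we
get $\deg V'\leq 0$. Thus $V$ is strongly semistable, and by (B) it is a
numerically flat bundle.
\end{proof}

The next lemma is the descent step of \cite[Section 5]{BH}, carried out on $pD$
in place of $D$.

\begin{lemma}\label{descend}
Let $E$ be a vector bundle on $D$, and let $V$ be a numerically flat bundle on
$X$ with $V\vert_{pD}\cong E^{[p]}$. Put $W=\cEnd(V)$, and assume that
$$
H^1(W\otimes\Omega_X(-pD))\,=\,H^0(W\otimes\Omega^2_X(-pD))\,=\,
H^0(W\otimes\Omega_X^{(p)}(-pD))\,=\,0\, .
$$
Then $E$ is the restriction of a numerically flat bundle on $X$.
\end{lemma}

\begin{proof}
The $\cO_X$--module $V\vert_{pD}\cong E^{[p]}$ carries the Cartier connection
$$
\nabla_0\,:\,V\vert_{pD}\,\longrightarrow\,V\vert_{pD}\otimes\Omega_X\, .
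$$
The local equations of $pD$ have zero differential. So every local connection
on $V$ induces one on $V\vert_{pD}$. Locally we can lift the matrix of
$\nabla_0$. Hence the connections on $V$ that induce $\nabla_0$ form a torsor
under $W\otimes\Omega_X(-pD)$. By the first vanishing, there is a global one,
say $\nabla$.

The curvature of $\nabla$ vanishes on $pD$, since $\nabla_0$ is integrable. By
the second vanishing it is zero. In the same way, the third vanishing shows
that the $p$--curvature of $\nabla$ is zero. By (D), $(V,\nabla)$ is the
Frobenius pull back of a sheaf $V_1$, which is then a numerically flat bundle.
The isomorphism $(V_1\vert_D)^{[p]}\cong E^{[p]}$ is horizontal. By (D) again,
$V_1\vert_D\cong E$.
\end{proof}

\begin{theorem}\label{thm2}
Let $n\geq 3$, let $L$ be ample, and let $a\in{\mathbb Z}[1/p]$ be nonnegative
with $T_X\otimes L^a$ nef. Let $D\in\vert L^d\vert$ with $d>a$. Assume that
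$c=pd$ satisfies one of the conditions {\rm (i), (ii), (iii)} of Proposition
\ref{vanish}. Then $\rho^S$ and $\rho$ are isomorphisms.
\end{theorem}

\begin{proof}
Lemma \ref{nef}, applied to the exterior powers of $T_X^{(q)}\otimes L^{qa}$,
gives
\begin{equation}\label{slope}
\mu_{\max}(\Omega_X)\,\leq\,a\deg L\, .
\end{equation}
So Theorem \ref{thm1} applies, and restriction to $D$ is fully faithful on
numerically flat bundles.

Let $E$ be a numerically flat bundle on $D$. By Proposition \ref{extend}, some
$E^{[q]}$ extends to a numerically flat bundle on $X$. Take the least such $q$,
and suppose that $q\geq p$. The hypotheses of Proposition \ref{vanish} hold for
$c=qd$. So Lemma \ref{descend} applies to the bundle $E^{[q/p]}$ on the divisor
$(q/p)D$, contrary to the choice of $q$. Hence $q=1$. Thus restriction to $D$
is an equivalence of Tannakian categories.
\end{proof}

We will use two simple facts. First,
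\begin{equation}\label{pencil}
h^0(L)\geq 2\quad\Longrightarrow\quad H^0(X,\,\Omega_X\otimes L^2)\neq 0\, .
\end{equation}
Indeed, let $s_0,s_1$ be independent sections of $L$, and write $s_1/s_0=f^q$
with $df\neq 0$. The polar divisor of $f$ is at most the divisor of $s_0$, so
$s_0^2\,df$ is regular. Second, $K_X\otimes L^{n+1}$ is nef by Mori's cone
theorem \cite{Mo}, so
\begin{equation}\label{mori}
(n+1)a-\kappa\,\leq\,(n+1)(a+1)\, .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm0} and \ref{thm00}]
In both theorems $T_X\otimes L^a$ is nef. Eqn. \eqref{slope} also holds for
$n=2$, so surjectivity for $d>a/p$ follows from Theorem \ref{thm1}.

If $d\geq a+1$, then $pd\geq 2a+2$. So Theorem \ref{thm0}(2) is case (iii) of
Theorem \ref{thm2}. Theorem \ref{thm0}(3) follows from Proposition \ref{sharp}:
for $d=a$ the homomorphism $\rho$ is surjective but not an isomorphism, so it
is not a closed immersion.

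In cases (1) and (2) of Theorem \ref{thm00} we have $pd>2a+2$. By Eqn.
\eqref{pencil}, case (ii) of Theorem \ref{thm2} applies with $b=2$. Case (4) is
case (i) of Theorem \ref{thm2}, and it implies (3) by Eqn. \eqref{mori}.
\end{proof}

The result can also be stated without an auxiliary polarization.

\begin{corollary}\label{intrinsic}
Let $n\geq 3$, and let $D$ be an ample effective divisor such that $T_X(D)$ is
ample. Then $\rho^S$ and $\rho$ are isomorphisms if $p\geq 2n+2$, and also if
$H^0(X,\,\Omega_X((p-2)D))\neq 0$. The latter condition holds whenever
$p\geq 5$ and $\dim\vert D\vert\geq 1$.
\end{corollary}

\begin{proof}
Take $L=\cO_X(D)$ and $d=1$. Ampleness is an open condition, so
$T_X\otimes L^a$ is nef for some $a\in{\mathbb Z}[1/p]$ with $0\leq a<1$. Apply
case (i) of Theorem \ref{thm2} together with Eqn. \eqref{mori}, or case (ii)
with $b=p-2$. The last assertion follows from Eqn. \eqref{pencil}.
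\end{proof}

By Proposition \ref{sharp}, ``$T_X(D)$ is ample'' cannot be weakened here to
``$T_X(D)$ is nef''.

\begin{corollary}\label{degree}
Let $X\subset\PP^N$ be smooth, of dimension $n\geq 3$ and degree $\delta$. Let
$D$ be cut out on $X$ by any hypersurface of degree $d\geq\delta-1$ that does
not contain $X$. Then $\rho^S$ and $\rho$ are isomorphisms.
\end{corollary}

\begin{proof}
We recall the classical double point argument. Given $x\in X$, a general linear
projection maps $X$ finitely and birationally onto a hypersurface of degree
$\delta$ in $\PP^{n+1}$, and isomorphically near $x$. Duality for this finite
morphism gives a homomorphism $K_X\to\cO_X(\delta-n-2)$ that is an isomorphism
at $x$. So $K_X^{-1}(\delta-n-2)$ is globally generated. The bundle
$\Omega_X^{n-1}(n)$ is globally generated too, being a quotient of
$\Omega^{n-1}_{\PP^N}(n)$. Their tensor product is $T_X(\delta-2)$. Now apply
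Theorem \ref{thm0}(2) with $a=\max\{0,\delta-2\}$.
\end{proof}

\begin{remark}\label{open}
We do not know whether the ampleness of $T_X(D)$ alone suffices in Corollary
\ref{intrinsic}. The remaining cases have $p\leq 3$, or else $p\leq 2n+1$ and
$\dim\vert D\vert=0$. For very ample $L$ and integral $a$, the only case of
Theorem \ref{thm0}(2) in which we need more than the nefness of
$T_X\otimes L^a$ is $p=2$, $d=a+1$.
\end{remark}

\begin{thebibliography}{Mum}

\bibitem[Ba]{Ba} C. M. Barton, Tensor products of ample vector bundles in
characteristic $p$, Amer. J. Math. 93 (1971), 429--438.

\bibitem[BH]{BH} I. Biswas and Y. I. Holla, Comparison of fundamental group
schemes of a projective variety and an ample hypersurface, J. Algebraic Geom.
16 (2007), 547--597.

\bibitem[CZ]{CZ} S. Cotner and B. Zavyalov, Lefschetz theorems in flat
cohomology and applications, arXiv:2204.06121.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, Tannakian categories, in: Hodge
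cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer,
1982, 101--228.

\bibitem[FL]{FL} M. Fulger and A. Langer, Positivity vs. slope semistability
for bundles with vanishing discriminant, J. Algebra 609 (2022);
arXiv:2112.14929.

\bibitem[FuL]{FuL} W. Fulton and R. Lazarsfeld, On the connectedness of
degeneracy loci and special divisors, Acta Math. 146 (1981), 271--283.

\bibitem[Gr]{Gr} A. Grothendieck, Cohomologie locale des faisceaux coh\'erents
et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968.

\bibitem[Ha]{Ha} R. Hartshorne, Ample subvarieties of algebraic varieties,
Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Ka]{Ka} N. M. Katz, Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[La1]{La1} A. Langer, Semistable sheaves in positive characteristic,
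Ann. of Math. 159 (2004), 251--276.

\bibitem[La2]{La2} A. Langer, On the S-fundamental group scheme, Ann. Inst.
Fourier 61 (2011), 2077--2119.

\bibitem[LT]{LT} L. Li and N. Tian, The Lefschetz type theorem for fundamental
group schemes, arXiv:2604.19546.

\bibitem[Mi]{Mi} J. S. Milne, \'Etale cohomology, Princeton University Press,
1980.

\bibitem[Mo]{Mo} S. Mori, Threefolds whose canonical bundles are not
numerically effective, Ann. of Math. 116 (1982), 133--176.

\bibitem[Muk]{Muk} S. Mukai, Counterexamples to Kodaira's vanishing and Yau's
inequality in positive characteristics, Kyoto J. Math. 53 (2013), 515--532.

\bibitem[Mum]{Mum} D. Mumford, Some footnotes to the work of C. P. Ramanujam,
in: C. P. Ramanujam, a tribute, Springer, 1978, 247--262.

\bibitem[No]{No} M. V. Nori, The fundamental group-scheme, Proc. Indian Acad.
Sci. Math. Sci. 91 (1982), 73--122.

\bibitem[Ram]{Ram} C. P. Ramanujam, Remarks on the Kodaira vanishing theorem,
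J. Indian Math. Soc. 36 (1972), 41--51.

\bibitem[Ray]{Ray} M. Raynaud, Contre-exemple au ``vanishing theorem'' en
caract\'eristique $p>0$, in: C. P. Ramanujam, a tribute, Springer, 1978,
273--278.

\end{thebibliography}

\end{document}
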